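\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\End}{{\rm End}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\HW}{{\rm HW}}
\newcommand{\bb}{{\mathsf b}}
\newcommand{\cc}{{\mathsf c}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\GG}{{\mathsf G}}

\begin{document}

\title[Integral Hodge classes on abelian fourfolds of Weil type]
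{The integral Hodge conjecture for abelian fourfolds of Weil type associated to generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markman proved the Hodge conjecture for the generic abelian fourfold of Weil type of discriminant $1$, using complete families of such fourfolds attached to varieties of generalized Kummer type. We prove an integral version of his theorem. For every imaginary quadratic number field, the generic such fourfold is isogenous to one which satisfies the integral Hodge conjecture in all degrees. On the generic member of each of Markman's families, twice every integral Hodge class is algebraic. All integral Weil classes are algebraic on every member, except possibly when the discriminant of a binary form attached to the family is congruent to $12$ modulo $16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

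\subsection{Integral Hodge-Weil classes}
Let $K=\QQ[\sqrt{-d}]$ be an imaginary quadratic number field. A {\em polarized abelian fourfold of Weil type} $(A,K,h)$ consists of a complex abelian fourfold $A$, an embedding of $K$ in $\End(A)\otimes\QQ$, and an ample class $h$. One requires that $\sqrt{-d}$ has two eigenspaces of dimension $2$ in $H^{1,0}(A)$ and that it pulls $h$ back to $dh$. The polarization defines a Hermitian form on the $K$-vector space $H_1(A,\QQ)$, whose determinant in $\QQ^*/Nm(K^*)$ is the {\em discriminant} of $(A,K,h)$.

The elements of the plane $\wedge^4_KH^1(A,\QQ)\subset H^4(A,\QQ)$ are the {\em Weil classes}. Set
\[
\HW(A) \ := \ H^4(A,\ZZ)\cap\left[\QQ h^2\oplus \wedge^4_KH^1(A,\QQ)\right].
\]
We call $\HW(A)$ the lattice of {\em integral Hodge-Weil classes}. The {\em minimal curve class} $\mu$ is the positive generator of $H^6(A,\ZZ)\cap\QQ h^3$. The triples $(A,K,h)$ vary in $4$-dimensional families. Away from a countable union of proper analytic subsets, the Picard number is $1$ and the integral Hodge classes of degrees $4$ and $6$ form the groups $\HW(A)$ and $\ZZ\mu$ (see \cite{weil} and \cite[Theorem 6.12]{van-geemen}). We call such a member {\em generic}.

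Throughout the paper, a class is {\em algebraic} if it is a linear combination of classes of subvarieties {\em with integer coefficients}.

\begin{thm}
\label{thm-main}
Every polarized abelian fourfold of Weil type of discriminant $1$ is isogenous to one on which all integral Hodge-Weil classes, as well as the minimal curve class, are algebraic. In particular, for every imaginary quadratic number field $K$ there is a complete family of abelian fourfolds of Weil type with field $K$, whose generic member satisfies the integral Hodge conjecture.
\end{thm}

With rational coefficients the theorem is due to Markman \cite[Theorem 1.5]{markman-kummer}, and the cases $K=\QQ[\sqrt{-3}]$ and $K=\QQ[\sqrt{-1}]$ go back to Schoen \cite{schoen}. Markman later treated fourfolds of arbitrary discriminant and sixfolds of split Weil type \cite{markman-secant}. Floccari and Fu treated all powers of the fourfolds of discriminant $1$ \cite{floccari-fu}. See \cite{van-geemen-rapagnetta} for related geometry, and \cite{milne} for the recent progress on abelian varieties of CM type. All these results concern rational coefficients.

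The integral statement depends on the choice of the fourfold within its isogeny class. It holds for abelian threefolds \cite{grabowski} and for one-cycles on Jacobians \cite{BGF}. Engel, de Gaay Fortman, and Schreieder proved that it fails for the very general principally polarized abelian fourfold \cite{EGFS}.

\subsection{The fourfolds associated to generalized Kummers}
Let $X$ be an abelian surface and let $S^+:=H^{even}(X,\ZZ)$ be its Mukai lattice, with pairing $\langle\bullet,\bullet\rangle$ and quadratic form $Q(u):=\langle u,u\rangle/2$. Let $P\subset S^+$ be a primitive positive definite sublattice of rank $2$. Given a basis $\{v,v'\}$ of $P$, set
\begin{equation}
\label{eq-D}
n:=Q(v),\qquad n':=Q(v'),\qquad k:=\langle v,v'\rangle,\qquad D:=k^2-4nn'.
\end{equation}
Markman associates to $P$ a $4$-dimensional period domain $\Omega_{P^\perp}$ and a complete family $T_\ell$, $\ell\in\Omega_{P^\perp}$, of polarized abelian fourfolds of Weil type with field $\QQ[\sqrt{D}]$ and discriminant $1$ \cite[Prop. 1.7]{markman-kummer}. We recall the construction in Section \ref{sec-notation}.

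A polarized variety $Y$ of generalized Kummer type gives rise to such a pair $(P,\ell)$. Its second cohomology is the orthogonal complement of a primitive class $w\in S^+$, and $P$ is the saturation of the lattice spanned by $w$ and the polarization. The fourfold $T_\ell$ is then isogenous to the third intermediate Jacobian of $Y$, which O'Grady showed to be of Weil type \cite{ogrady}. Theorem \ref{thm-main} is a consequence of the following result.

\begin{thm}
\label{thm-families}
(Theorem \ref{thm-surfaces} and Proposition \ref{prop-curves}).
The following statements hold for every $P$ as above and every $\ell\in\Omega_{P^\perp}$.
\begin{enumerate}
\item
\label{item-twice}
The classes in $2\HW(T_\ell)$ and the class $2\mu$ are algebraic.
\item
\label{item-weil}
If $D\not\equiv 12\pmod{16}$, then every integral Weil class on $T_\ell$ is algebraic, and the algebraic classes have index at most $2$ in $\HW(T_\ell)$.
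\item
\label{item-all}
If $D\equiv 5\pmod 8$, or if $Q(P)\subset 4\ZZ$, then $\mu$ and all classes in $\HW(T_\ell)$ are algebraic. The integral Hodge conjecture then holds for the generic $T_\ell$.
\end{enumerate}
\end{thm}

Let $\OO_K$ be the ring of integers of $K$ and $D_K$ its discriminant.

\begin{cor}
\label{cor-maximal-order}
Let $(A,K,h)$ be a polarized abelian fourfold of Weil type of discriminant $1$, such that $\OO_K$ is contained in $\End(A)$. Let $p$ be a prime which divides neither $D_K$ nor $\int_Ah^4/4!$.
\begin{enumerate}
\item
Every integral Weil class has an algebraic multiple with coefficient prime to $p$. If $p$ is odd, or if $D_K\equiv 5\pmod 8$, then the same holds for every class in $\HW(A)$.
\item
If $D_K\equiv 5\pmod 8$ and $h$ is principal, then $h^2/2$ and $h^3/6$ are algebraic.
\end{enumerate}
\end{cor}

The results fall short of the integral Hodge conjecture for every generic abelian fourfold of Weil type. Outside the two cases of Theorem \ref{thm-families}(\ref{item-all}) we do not determine whether the factor $2$ is needed. We do not treat the primes excluded in Corollary \ref{cor-maximal-order} for general $A$, nor fourfolds of non-trivial discriminant.

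\subsection{Twisted vector bundles over $T_\ell$}
The cohomology ring of $T_\ell$ is the exterior algebra of $V:=H^1(X,\ZZ)\oplus H^1(X,\ZZ)^*$. Clifford multiplication yields an alternating map $\bb:S^+\times S^+\rightarrow\wedge^2V_\QQ$ and a symmetric map $\cc:S^+\times S^+\rightarrow\wedge^4V_\QQ$ (Equation (\ref{eq-b-c})). The symmetric pairing on $V$ is alternating modulo $2$, and so it defines a class $\bar{\alpha}\in H^2(T_\ell,\ZZ/2\ZZ)$. Our cycles of codimension $2$ are built from the following bundles.

\begin{thm}
\label{thm-intro-bundles}
(Theorem \ref{thm-bundles}).
For all $u,u'\in P$ and $\ell\in\Omega_{P^\perp}$ there exists a virtual $\bar{\alpha}$-twisted holomorphic vector bundle over $T_\ell$ with Chern character
\[
\langle u,u'\rangle+\bb(u,u')-\cc(u,u')+\mbox{terms of degree}\geq 6.
\]
\end{thm}

When $u=u'=w$ is primitive and $Q(w)\geq 3$, the bundle is a restriction of the deformed modular sheaf of \cite{markman-kummer}. Markman's cycle is the second Chern class of its endomorphism bundle, which equals $4Q(w)\cc(w,w)$. We reduce the factor $4Q(w)$ in three steps. First, the twist has order $2$ and is independent of $w$, so that exterior and symmetric squares of arbitrary combinations of these bundles are untwisted. Second, an isogeny between members of two different families removes the twist altogether when $4$ divides $Q(w)$. Third, integrating the modular sheaf along curves in $Y$ produces the bundles with $u\neq u'$, whose rank may be odd. The curves are supplied by a theorem of Mongardi and Ottem \cite{mongardi-ottem}.

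\subsection{Organization of the paper}
In Section \ref{sec-lattice} we compute the lattice $\HW(T_\ell)$. In Section \ref{sec-bundles} we prove Theorem \ref{thm-intro-bundles}. In Sections \ref{sec-surfaces} and \ref{sec-curves} we construct the cycles of dimensions $2$ and $1$ required in Theorem \ref{thm-families}. In Section \ref{sec-isogenous} we deduce Theorem \ref{thm-main} and Corollary \ref{cor-maximal-order}.

\section{Notation}
\label{sec-notation}
We follow the conventions of \cite[Sec. 4 and 12]{markman-kummer}. Let $\{e_1,\dots,e_4\}$ be an oriented basis of $H:=H^1(X,\ZZ)$ and let $\{f_1,\dots,f_4\}$ be the dual basis. The summands of $V=H\oplus H^*$ are isotropic and $(e_i,f_j)=\delta_{ij}$. We extend the pairing to $\wedge^jV$ by determinants. In $\wedge^*V$ we abbreviate $e_1\wedge e_2$ by $e_{12}$, and so on, and we set
\[
\alpha:=\sum_{i=1}^4e_i\wedge f_i.
\]
The reduction $\bar{\alpha}$ of $\alpha$ modulo $2$ corresponds to the pairing on $V/2V$. It is thus invariant under all isometries of $V$.

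The spin representation is $S:=\wedge^*H$, on which $e_i$ acts by exterior product and $f_i$ by contraction. Its pairing is $(s,t)_S:=\int_X\tau(s)\cup t$, where $\tau$ acts in degree $i$ by $(-1)^{i(i-1)/2}$. Elements of $V$ act as self-adjoint operators. The Mukai pairing on $S^+$ is $\langle\bullet,\bullet\rangle=-(\bullet,\bullet)_S$, and we set $u^\vee:=\tau(u)$ for $u\in S^+$. We denote by $1$, $\sigma$, $\sigma'$, and $\pt$ the elements $1$, $e_1\wedge e_2$, $e_3\wedge e_4$, and $e_1\wedge\dots\wedge e_4$ of $S^+$. Set $s_n:=1-n\,\pt$, so that $Q(s_n)=n$.

Let $\Omega_{P^\perp}$ be the set of isotropic lines $\ell\subset S^+_\CC$ which are orthogonal to $P$ and satisfy $\langle\ell,\bar{\ell}\rangle>0$. Let $Z_\ell\subset V_\CC$ be the annihilator of $\ell$ and set $T_\ell:=V_\CC/[Z_\ell+V]$. The pairing identifies $H^1(T_\ell,\ZZ)$ with $V$ and $H^{1,0}(T_\ell)$ with $Z_\ell$. An element $g\in\Spin(V)$ induces an isomorphism $T_\ell\cong T_{g(\ell)}$. We may thus replace $P$ by $g(P)$ whenever convenient.

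The classes in $\wedge^{2j}V_\QQ$ fixed by the pointwise stabilizer of $P$ in $\Spin(V)$ are Hodge classes on every $T_\ell$ \cite[Lemma 12.2]{markman-kummer}. For $j=1$ and $j=3$ they are therefore proportional to the $j$-th power of the polarization. For $j=2$ they form the space $\HW(T_\ell)_\QQ$. The complexified plane of Weil classes is $\wedge^4Z_1\oplus\wedge^4Z_2$, where $Z_1$ and $Z_2$ are the annihilators of the two isotropic lines in $P_\CC$ \cite[Theorem 13.4 and its proof]{markman-kummer}. We write $\HW$ for the lattice $\HW(T_\ell)\subset\wedge^4V$, which is independent of $\ell$.

\section{The lattice of Hodge-Weil classes}
\label{sec-lattice}
We describe $\HW$ in terms of the binary form $P$ (Proposition \ref{prop-lattice}).

\begin{lemma}
\label{lemma-normal-form}
Let $\{v,v'\}$ be a basis of $P$ with invariants (\ref{eq-D}). After applying an element of $\Spin(V)$ we have
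\begin{equation}
\label{eq-normal-form}
v=1-n\,\pt,\qquad v'=\sigma+n'\sigma'-k\,\pt.
\end{equation}
\end{lemma}

\begin{proof}
The displayed classes have the prescribed pairings and span a primitive sublattice. The lattice $S^+$ is the orthogonal sum of four hyperbolic planes, and so the primitive embedding of $P$ is unique up to $O(S^+)$ \cite[Theorem 1.14.4]{nikulin}. The classes (\ref{eq-normal-form}) are orthogonal to a hyperbolic plane. Composing with reflections in that plane, we may choose the isometry in the subgroup $SO_+(S^+)$ of elements of determinant $1$ which preserve the orientation of the positive cone. The latter is the image of $\Spin(V)$, by triality and \cite[Lemma 4.1]{markman-kummer}.
\end{proof}

Let $\wedge^jV_\QQ$ act on $S_\QQ$ by letting $x_1\wedge\dots\wedge x_j$ act as the antisymmetrized product $\frac{1}{j!}\sum_\pi{\rm sgn}(\pi)x_{\pi(1)}\cdots x_{\pi(j)}$. For example, $e_i\wedge f_i$ acts as $e_if_i-\frac{1}{2}$. Given $u,u'\in S^+$, define $\bb(u,u')\in\wedge^2V_\QQ$ and $\cc(u,u')\in\wedge^4V_\QQ$ by
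\begin{equation}
\label{eq-b-c}
(\bb(u,u'),x)=(u,x\cdot u')_S,\qquad (\cc(u,u'),y)=(u,y\cdot u')_S,
\end{equation}
for all $x\in\wedge^2V$ and $y\in\wedge^4V$. These are the classical bilinear covariants of two spinors. They are $\Spin(V_\CC)$-equivariant, $\bb$ is alternating, and $\cc$ is symmetric. Set $\cc(u):=\cc(u,u)$. Evaluating (\ref{eq-b-c}) on monomials we get
\begin{equation}
\label{eq-values}
\cc(1)=f_{1234},\quad \cc(\pt)=e_{1234},\quad \cc(1,\pt)=\alpha^2/8,\quad \bb(\pt,1)=\alpha/2.
\end{equation}
In particular,
\begin{equation}
\label{eq-cayley}
\cc(s_n)=f_{1234}+n^2e_{1234}-\frac{n}{4}\alpha^2.
\end{equation}
Similarly, $\bb(1,\sigma)=f_{34}$, $\bb(1,\sigma')=f_{12}$, $\bb(\pt,\sigma)=-e_{12}$, and $\bb(\pt,\sigma')=-e_{34}$. The basis (\ref{eq-normal-form}) thus satisfies
\begin{equation}
\label{eq-b-explicit}
\bb(v,v')=f_{34}+n'f_{12}+ne_{12}+nn'e_{34}+\frac{k}{2}\alpha.
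\end{equation}

Set $\hh:=2\bb(v,v')$. Set $\theta:=\hh$, if $D$ is odd, and $\theta:=\hh/2$, if $D$ is even. Then $\theta$ is a primitive integral class, by (\ref{eq-b-explicit}), and one of $\pm\theta$ is ample. Note also that
\begin{equation}
\label{eq-h-mod-2}
\hh\equiv\alpha\pmod{2\wedge^2V},\qquad\mbox{if $D$ is odd}.
\end{equation}

\begin{lemma}
\label{lemma-identities}
The following equalities hold, for all $u,u'\in P$.
\begin{eqnarray}
\label{eq-h-square}
\hh^2&=&8\left[n'\cc(v)+n\cc(v')-k\cc(v,v')\right],
\\
\label{eq-degree}
\int_{T_\ell}\hh^2\cup\cc(u,u')&=&-3D\langle u,u'\rangle.
\end{eqnarray}
\end{lemma}

\begin{proof}
Orient $T_\ell$, for the moment, by $\int\alpha^4=24$. A complex change of the basis $\{v,v'\}$ multiplies both sides of each equality by the square of its determinant. The group $\Spin(V_\CC)$ acts transitively on the non-degenerate planes in $S^+_\CC$. It thus suffices to treat $v=\pt$ and $v'=1$. In that case $n=n'=0$, $k=-1$, $D=1$, and $\hh=\alpha$, and both equalities follow from (\ref{eq-values}). Together they yield $\int\hh^4=24D^2>0$, and so the chosen orientation is the complex one.
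\end{proof}

Define the linear functional $t:\HW_\QQ\rightarrow\QQ$ by
\[
t(\xi):=\frac{-1}{6D}\int_{T_\ell}\hh^2\cup\xi.
\]
Lemma \ref{lemma-identities} yields
\begin{equation}
\label{eq-trace}
t(\cc(u))=Q(u),\qquad t(2\cc(u,u'))=\langle u,u'\rangle,\qquad t(\hh^2)=-4D.
\end{equation}
If $u\neq 0$ is isotropic, then $\cc(u)$ spans the top exterior power of the annihilator of $u$, by equivariance and the first equality in (\ref{eq-values}). Hence, the kernel of $t$ is the plane of Weil classes.

Let $N\subset\HW_\QQ$ be the subgroup generated by the classes $\cc(u)$, $u\in P$. It is generated by $\cc(v)$, $2\cc(v,v')$, and $\cc(v')$, and also by $\cc(v)$, $\cc(v+v')$, and $\cc(v')$. The functional $t$ has integer values on $N$.

\begin{prop}
\label{prop-lattice}
The classes $\cc(v)$, $2\cc(v,v')$, $\cc(v')$ form a basis of $N$, and
\[
\HW=\{\xi\in N \ : \ t(\xi)\in 2\ZZ\}.
\]
\end{prop}

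\begin{proof}
Assume that the basis is given by (\ref{eq-normal-form}). Given $u\in S^+$, let $u_0$ and $u_\sigma$ be the coefficients of $1$ and $\sigma$ in the monomial basis. The pairings of $\cc(u,u')$ with the three integral classes
\[
e_{1234},\qquad e_1\wedge f_1\wedge e_{34},\qquad f_{12}\wedge e_{34}
\]
are $u_0u'_0$, $\frac{1}{2}(u_0u'_\sigma+u_\sigma u'_0)$, and $u_\sigma u'_\sigma$. The pairings of $x\cc(v)+2y\cc(v,v')+z\cc(v')$ with these classes are thus $x$, $y$, and $z$. Consequently, the three generators form a basis of $\HW_\QQ$, and $\HW$ is contained in $N$.

Let $u\in P$ be primitive and write $u=g(s_{Q(u)})$, with $g\in\Spin(V)$. Then $g(\alpha)=\alpha+2\delta$, for some $\delta\in\wedge^2V$, and so $g(\alpha)^2/4\equiv\alpha^2/4$ modulo $\wedge^4V$. Equation (\ref{eq-cayley}) yields the congruence
\[
\xi\equiv -t(\xi)\,\alpha^2/4\pmod{\wedge^4V}
\]
for $\xi=\cc(u)$, and hence for all $\xi\in N$. The statement follows, since $\alpha^2/2$ is a primitive integral class.
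\end{proof}

Set $\HW_0:=\{\xi\in N : t(\xi)\in 4\ZZ\}$. This subgroup has index at most $2$ in $\HW$ and it contains all integral Weil classes.

\section{Twisted bundles from the modular sheaf}
\label{sec-bundles}
In Section \ref{sec-twisted} we give a criterion for lifting a projective bundle to a vector bundle with a twist of order $2$. In Section \ref{sec-modular} we compute the topological type of the modular sheaf along the tori $T_\ell$. We prove Theorem \ref{thm-intro-bundles} in Section \ref{sec-integration}.

\subsection{Twists of order two}
\label{sec-twisted}
Let $Z$ be a complex projective manifold. Represent a class $\bar{a}\in H^2(Z,\ZZ/2\ZZ)$ by a \v{C}ech cocycle $\epsilon$ with values in $\{\pm1\}$. An {\em $\bar{a}$-twisted vector bundle}, smooth or holomorphic, is given by transition matrices whose coboundary is $\epsilon$. The cocycle is locally constant. Connections and their curvature are thus defined as usual, and the Chern-Weil construction yields an additive and multiplicative Chern character. Multiplying the transition matrices by signs replaces $\epsilon$ by a cohomologous cocycle and does not change the Chern character. In particular, if $\bar{a}=0$ we get the Chern characters of ordinary vector bundles. The tensor product of two $\bar{a}$-twisted bundles is an ordinary vector bundle, and so are the exterior and symmetric squares of one.

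\begin{lemma}
\label{lemma-lifting}
Let $\V$ be a smooth complex vector bundle of rank $r$ over $Z$, such that $\PP(\V)$ underlies a holomorphic projective bundle. Let $a\in H^2(Z,\ZZ)$ be a class, such that $2c_1(\V)-ra$ is of type $(1,1)$, and let $\bar{a}$ be its reduction modulo $2$. Then there exists an $\bar{a}$-twisted holomorphic vector bundle with Chern character $ch(\V)\exp(-a/2)$.
\end{lemma}

\begin{proof}
Let $L$ be a smooth line bundle with $c_1(L)=a$. Square roots of its transition functions define an $\bar{a}$-twisted line bundle $L^{1/2}$. Set $G:=\V\otimes L^{-1/2}$. The ordinary line bundle $\det(G)^{2}$ has first Chern class $2c_1(\V)-ra$, and so it admits a holomorphic structure. The decomposition $\mathfrak{gl}_r=\mathfrak{sl}_r\oplus\CC$ shows that the $\bar{\partial}$-connections on $\PP(G)=\PP(\V)$ and on $\det(G)^2$ are induced by a unique $\bar{\partial}$-connection on $G$. Both the traceless part and the trace of its curvature vanish. It thus defines a holomorphic structure.
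\end{proof}

\subsection{The modular sheaf}
\label{sec-modular}
Let $\M(w)$ be a smooth and projective moduli space of stable sheaves on $X$ with a primitive Mukai vector $w$, and assume that $Q(w)\geq 3$. Let $\mathcal{E}$ be a possibly twisted universal sheaf. Untwisting $\mathcal{E}$ topologically we get a {\em universal class} $e$ in the topological $K$-ring of $X\times\M(w)$ \cite[Rem. 6.2]{markman-kummer}. The {\em modular sheaf} over $\M(w)\times\M(w)$ is
\[
E:={\mathcal E}xt^1_{\pi_{13}}(\pi_{12}^*\mathcal{E},\pi_{23}^*\mathcal{E}),
\]
where $\pi_{ij}$ are the projections from $\M(w)\times X\times\M(w)$. Away from the diagonal $\Delta$ the other relative extension sheaves vanish and $E$ is locally free of rank $2Q(w)$. Over the complement of $\Delta$ we thus have $\PP(E)=\PP(\V)$, for a smooth vector bundle $\V$ whose Chern character is the restriction of the class
\begin{equation}
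\label{eq-ch-V}
-\pi_{13,*}\left(\pi_{12}^*ch(e^\vee)\cup\pi_{23}^*ch(e)\right).
\end{equation}

\begin{thm}
\label{thm-markman}
\cite[Sec. 12.5 and Theorem 13.3]{markman-kummer}.
For every integer $n\geq 3$ there exist $X$ and $\M(w)$ as above, with $Q(w)=n$, having the following properties.
\begin{enumerate}
\item
$\M(w)$ is a fiber of a family with fibers $\M_b=[T_\ell\times Y_b]/\Gamma_w$. The base is a connected component $\fM^0_{w^\perp}$ of the moduli space of manifolds $Y_b$ of generalized Kummer type of dimension $2n-2$ with a marking $H^2(Y_b,\ZZ)\cong w^\perp$. The line $\ell$ is the period of $Y_b$, and every period orthogonal to $w$ occurs. The group $\Gamma_w$ is finite and acts on $T_\ell$ by translations. For the fiber $\M(w)$ the torus is $X\times\hat{X}$, the manifold $Y_b$ is an Albanese fiber, and the marking is given by Mukai's isometry.
\item
For every $b\in\fM^0_{w^\perp}$, the sheaf $E$ deforms along a path in $\fM^0_{w^\perp}$ to a twisted reflexive sheaf $E_b$ over $\M_b\times\M_b$, remaining locally free away from the diagonal.
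\end{enumerate}
\end{thm}

Let $\iota:X\times\hat{X}\rightarrow\M(w)$ be an orbit map for the action by translation and tensorization. Define the homomorphism $\GG_w:S^+\rightarrow H^*(X\times\hat{X},\QQ)=\wedge^*V_\QQ$ by
\[
\GG_w(u):=-\iota^*\pi_{\M,*}\left(\pi_X^*u^\vee\cup ch(e)\right).
\]

\begin{lemma}
\label{lemma-G}
There exist a sign $\varepsilon$ and a class $a\in\wedge^2V$ congruent to $\alpha$ modulo $2$, such that the following equality holds in degrees $\leq 4$, for all $u\in S^+$.
\begin{equation}
\label{eq-G}
\GG_w(u)\exp(-a/2)=\langle u,w\rangle+\varepsilon\,\bb(u,w)-\cc(u,w).
\end{equation}
\end{lemma}

\begin{proof}
Another choice of $e$ multiplies $\GG_w$ by the exponential of an integral class, and so the choice is immaterial. Assume first that $w=s_n$. Let $a=\varepsilon\alpha$ be the first Chern class of the Poincar\'{e} line bundle. The classes of the transforms of $\OO_X$ and of a sky-scraper sheaf are computed in the proof of \cite[Prop. 11.2]{markman-kummer}. They yield
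\[
\GG_w(1)=n\exp(a)-f_{1234},\qquad \GG_w(\pt)=-1+ne_{1234}.
\]
Comparison with (\ref{eq-values}) proves (\ref{eq-G}) for $u=1$ and $u=\pt$.

An element $g$ of the stabilizer $\Spin(V)_w$, acting diagonally on $H^*(X\times\M(w),\QQ)$, multiplies $ch(e)$ by the Chern character of a topological line bundle on $\M(w)$. Furthermore, $\iota^*$ is $\Spin(V)_w$-equivariant \cite[Theorem 1.2(2) and Cor. 9.6]{markman-kummer}. Hence,
\[
g\left(\GG_w(g^{-1}u)\right)=\GG_w(u)\exp(\delta_g),
\]
for a class $\delta_g\in\wedge^2V$ independent of $u$. Taking $u=w$ and comparing terms of degree $2$ we get $g(a)/2=a/2+\delta_g$. The left hand side of (\ref{eq-G}) is thus a $\Spin(V)_w$-equivariant linear function of $u$, and so is the right hand side. The translates of $1$ and $\pt$ span $S^+_\QQ$, since the representation $w^\perp_\QQ$ is irreducible. This proves (\ref{eq-G}) for $w=s_n$.

Every other $\M(w)$ of the same dimension is connected to a moduli space $\M(s_n)$ by deformations and Fourier-Mukai transformations. The resulting isomorphisms of cohomology rings map a universal class to a universal class and commute with $\iota^*$ \cite[Rem. 9.2, Theorem 9.3, and Prop. 9.5]{markman-kummer}. They act on $S^+$ and $\wedge^{even}V$ through an element of $\Spin(V)$. The general case follows from the equivariance of $\bb$ and $\cc$ and the invariance of $\bar{\alpha}$.
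\end{proof}

\subsection{Integration along curves}
\label{sec-integration}
Fix $\ell\in\Omega_{P^\perp}$. Let $\K$ be the group generated by the Chern characters of $\bar{\alpha}$-twisted holomorphic vector bundles over $T_\ell$, truncated to degrees $\leq 4$.

\begin{thm}
\label{thm-bundles}
The class $\langle u,u'\rangle+\bb(u,u')-\cc(u,u')$ belongs to $\K$, for all $u,u'\in P$.
\end{thm}

\begin{proof}
The class is bilinear, and $P$ is generated by its primitive elements $w$ with $Q(w)\geq 3$. We may thus assume that $u'=w$ is such an element. After applying an element of $\Spin(V)$ we may assume that $w$ is the Mukai vector of Theorem \ref{thm-markman}. Denote the right hand side of (\ref{eq-G}) by $B(u)$. It suffices to prove that $B(u)$ belongs to $\K$ for all $u\in P$, since dualization changes the sign of the term of degree $2$.

Choose $b\in\fM^0_{w^\perp}$ with period $\ell$ and set $Y:=Y_b$. The lattice $P\cap w^\perp$ contains a $(1,1)$ class of positive square, and so $Y$ is projective \cite{huybrechts}. Let $\nu:C\rightarrow Y$ be the normalization of an irreducible curve. Choose a point $y\in Y$ outside the $\Gamma_w$-translates of $\nu(C)$. The image of the morphism
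\[
j:C\times T_\ell\rightarrow\M_b\times\M_b,\qquad j(c,x):=\left([0,\nu(c)],[x,y]\right),
\]
is disjoint from the diagonal. We get the holomorphic projective bundle $j^*\PP(E_b)$. A differentiable trivialization along the path of Theorem \ref{thm-markman} identifies it with $\PP(j^*\V)$.

We compute $ch(j^*\V)$ using (\ref{eq-ch-V}). Parallel transport identifies $Y$ with an Albanese fiber of $\M(w)$. That fiber is simply connected, and so the class of $C$ is spherical and the pullback of $ch(e^\vee)$ to $X\times C$ has the form
\[
w^\vee\otimes 1+u_C^\vee\otimes[\pt_C],
\]
where $u_C\in S^+$ is an integral class depending linearly on the homology class of $C$. Consequently,
\[
ch(j^*\V)=\GG_w(w)+[\pt_C]\cup\GG_w(u_C).
\]
The rank is $r:=2Q(w)$, and $2c_1(j^*\V)-ra=2\langle u_C,w\rangle[\pt_C]$, by Lemma \ref{lemma-G}. The latter class is of type $(1,1)$. Lemma \ref{lemma-lifting} yields a holomorphic bundle $G$ over $C\times T_\ell$, twisted by the pullback of $\bar{\alpha}$, such that
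\[
ch(G)=B(w)+[\pt_C]\cup B(u_C)
\]
modulo terms of degree $\geq 6$ on $T_\ell$.

Restricting $G$ to a fiber over $C$ we see that $B(w)$ belongs to $\K$. Next tensor $G$ by a line bundle on $C$ of large degree $m$ and push forward to $T_\ell$. We obtain an $\bar{\alpha}$-twisted holomorphic vector bundle with truncated Chern character
\[
(m+1-g(C))B(w)+B(u_C).
\]
Here we used the Grothendieck-Riemann-Roch formula, which may be checked after pullback by multiplication by $2$ on $T_\ell$, where the twist vanishes. Hence, $B(u_C)$ belongs to $\K$.

The lattice $S^+$ is unimodular, and so $S^+/\ZZ w$ is dual to $w^\perp$. Mukai's isometry $w^\perp\cong H^2(Y,\ZZ)$ is defined by the K\"{u}nneth component of $ch(e)$ in $S^+\otimes H^2(Y)$ \cite[Sec. 3]{markman-kummer}. Its dual is thus, up to sign, the map
\[
H_2(Y,\ZZ)/{\rm torsion}\rightarrow S^+/\ZZ w,\qquad [C]\mapsto u_C.
\]
This isomorphism identifies $P/\ZZ w$ with a group of Hodge classes, as $P$ is orthogonal to $\ell$. The integral Hodge classes in $H_2(Y,\ZZ)/{\rm torsion}$ are generated by classes of curves, for every projective $Y$ of generalized Kummer type \cite{mongardi-ottem}. We conclude that $P$ is contained in the group generated by $w$ and the classes $u_C$.
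\end{proof}

\section{Algebraic cycles of codimension two}
\label{sec-surfaces}
In Sections \ref{sec-untwisting} and \ref{sec-two-isogenies} we pass from the twisted bundles of Theorem \ref{thm-bundles} to ordinary virtual bundles. The second Chern class $c_2=c_1^2/2-ch_2$ of the latter is algebraic, since $T_\ell$ is projective. In Section \ref{sec-conclusion} we show that these classes generate the required subgroups of $\HW$.

\subsection{Untwisting}
\label{sec-untwisting}
Theorem \ref{thm-bundles}, applied with $u=u'$, shows that
\begin{equation}
\label{eq-symmetric-classes}
2t(\xi)-\xi\ \in\ \K,\qquad\mbox{for all }\xi\in N.
\end{equation}

\begin{lemma}
\label{lemma-squares}
\begin{enumerate}
\item
\label{item-4N}
The classes in $4N$ and in $2\HW$ are algebraic.
\item
\label{item-mixed}
If $4$ divides $k$, then $2\cc(v,v')$ is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=G_1-G_2$ be a virtual $\bar{\alpha}$-twisted bundle with $ch(G)=r+b-\xi+\cdots$, where $b$ and $\xi$ have degrees $2$ and $4$. Set
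\[
\wedge^2G:=\wedge^2G_1-G_1\otimes G_2+\Sym^2G_2,\qquad \Sym^2G:=G\otimes G-\wedge^2G.
\]
These are ordinary virtual bundles. Their Chern characters are
$\frac{1}{2}[ch(G)^2\mp(r+2b-4\xi+\cdots)]$. We get
\begin{equation}
\label{eq-c2-wedge}
c_2(\wedge^2G)=(r-2)\xi+\frac{r(r-2)}{2}b^2,\qquad
c_2(\Sym^2G)=(r+2)\xi+\frac{r(r+2)}{2}b^2.
\end{equation}

(\ref{item-4N}) Apply (\ref{eq-c2-wedge}) to the class (\ref{eq-symmetric-classes}). The classes $(2t(\xi)\pm2)\xi$ are algebraic, and hence so is $4\xi$. If $t(\xi)$ is even, then $2\xi$ is algebraic as well.

(\ref{item-mixed}) Apply (\ref{eq-c2-wedge}) with $r=k$, $b=\bb(v,v')=\theta$, and $\xi=\cc(v,v')$. The class $(k-2)\cc(v,v')$ is thus algebraic. It is an odd multiple of $2\cc(v,v')\in N$, and the statement follows from Part (\ref{item-4N}).
\end{proof}

\begin{lemma}
\label{lemma-odd}
If $D$ is odd, then the classes in $\HW_0$ are algebraic. If $D\equiv 5\pmod 8$, then all classes in $\HW$ are algebraic and $\HW\neq\HW_0$.
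\end{lemma}

\begin{proof}
Choose a holomorphic line bundle with first Chern class $\hh$. Square roots of its transition functions define an $\bar{\alpha}$-twisted line bundle, by (\ref{eq-h-mod-2}). Multiplication by $\exp(\hh/2)$ thus maps $\K$ to truncated Chern characters of ordinary virtual bundles.

Given $\xi\in\HW_0$, the class (\ref{eq-symmetric-classes}) yields in this way a virtual bundle with
\[
c_2=\xi+\left(\frac{t(\xi)^2}{2}-\frac{t(\xi)}{4}\right)\hh^2.
\]
The coefficient of $\hh^2$ is an integer, and so $\xi$ is algebraic.

The class $k+\hh/2-\cc(v,v')\in\K$ yields a virtual bundle with $c_1=\frac{k+1}{2}\hh$ and $ch_2=\frac{k+2}{8}\hh^2-\cc(v,v')$. Its second Chern class
\[
\zeta:=\cc(v,v')+\frac{k^2+k-1}{8}\hh^2
\]
is an algebraic class in $\HW$. The integer $k$ is odd, and so Equation (\ref{eq-trace}) yields
\[
2t(\zeta)=k-D(k^2+k-1)\equiv k(1-D)\pmod 8.
\]
If $D\equiv 5\pmod 8$, then $t(\zeta)\equiv 2\pmod 4$. Hence, $\zeta$ does not belong to $\HW_0$, and $\HW=\HW_0+\ZZ\zeta$.
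\end{proof}

\subsection{Isogenies between different families}
\label{sec-two-isogenies}
Let $g\in GL(H_\RR)$ have positive determinant. It acts on $S_\RR$ by exterior powers and on $V_\RR$ by the isometry $\phi_g:=g\oplus(g^*)^{-1}$. The action on $S_\RR$ multiplies the pairing by $\det(g)$ and conjugates Clifford multiplication by $x$ to that by $\phi_g(x)$. Consequently,
\begin{equation}
\label{eq-GL}
\phi_g(Z_\ell)=Z_{g(\ell)},\qquad \cc(g(u),g(u'))=\det(g)\,\phi_g(\cc(u,u')).
\end{equation}

\begin{lemma}
\label{lemma-divisible-by-4}
If $u\in P$ is primitive and $4$ divides $Q(u)$, then $\cc(u)$ is algebraic.
\end{lemma}

\begin{proof}
We may assume that $u=s_{4m}$. Let $g$ be multiplication by $\sqrt{2}$. It acts on the three graded summands of $S^+$ by $1$, $2$, and $4$, so that $g(s_m)=u$. Set $\ell':=g^{-1}(\ell)$ and $P':=g^{-1}(P_\QQ)\cap S^+$. The endomorphism $\sqrt{2}\phi_g$ maps $e_i$ to $2e_i$ and fixes $f_i$. It is integral and maps $Z_{\ell'}$ to $Z_\ell$, and so it is the pullback homomorphism of an isogeny $q:T_\ell\rightarrow T_{\ell'}$. We have
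\[
q^*\alpha=2\alpha,\qquad q^*\cc(s_m)=\cc(u),
\]
by (\ref{eq-cayley}). Theorem \ref{thm-bundles}, applied to $s_m\in P'$, yields a virtual $\bar{\alpha}$-twisted bundle over $T_{\ell'}$ with Chern character $2m-\cc(s_m)+\cdots$. Its pullback via $q$ is untwisted and has second Chern class $\cc(u)$.
\end{proof}

\begin{lemma}
\label{lemma-twice-odd}
Assume that $n$ and $n'$ are even and $k\equiv 2\pmod 4$. Then the classes in $\HW_0$ are algebraic.
\end{lemma}

\begin{proof}
The form $Q/2$ is integral on $P$ and has odd discriminant $D/4$. Note that $N=\HW$.

Assume first that $D/4\equiv 1\pmod 8$. Then $Q/2$ is hyperbolic modulo $2$, and we may choose the basis so that $4$ divides $n$ and $n'$. The group $\HW_0$ is then generated by $\cc(v)$, $\cc(v')$, and $4\cc(v,v')$. These are algebraic, by Lemmas \ref{lemma-divisible-by-4} and \ref{lemma-squares}(\ref{item-4N}).

Assume next that $D/4\equiv 5\pmod 8$, and let the basis be given by (\ref{eq-normal-form}). Let $g$ fix $e_1,e_2,e_3$ and map $e_4$ to $2e_4$. Then $g^{-1}(v)$ and $g^{-1}(v')$ are given by (\ref{eq-normal-form}) with $n$, $n'$, $k$ replaced by their halves. They span a primitive sublattice $P'$ of discriminant $D/4$. Set $\ell':=g^{-1}(\ell)$. All classes in $\HW(T_{\ell'})$ are algebraic, by Lemma \ref{lemma-odd}.

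Both $V$ and $\phi_g(V)$ have index $2$ in $V+\phi_g(V)$. The latter lattice is thus the first cohomology of an abelian fourfold $A$ admitting isogenies $p:A\rightarrow T_\ell$ and $q:A\rightarrow T_{\ell'}$ of degree $2$, such that $p_*q^*=2\phi_g$ on $\wedge^4V$. By (\ref{eq-GL}), the homomorphism $p_*q^*$ maps the lattice $N$ of $P'$ onto that of $P$ and multiplies the value of $t$ by $2$. Hence, it maps $\HW(T_{\ell'})$ onto $\HW_0$.
\end{proof}

\subsection{Generators for the algebraic classes}
\label{sec-conclusion}

\begin{thm}
\label{thm-surfaces}
The classes in $2\HW$ are algebraic. If $D\not\equiv 12\pmod{16}$, then so are the classes in $\HW_0$. If $D\equiv 5\pmod 8$ or $Q(P)\subset4\ZZ$, then so are all classes in $\HW$.
\end{thm}

\begin{proof}
The first statement is Lemma \ref{lemma-squares}(\ref{item-4N}). If $Q(P)\subset 4\ZZ$, then the generators $\cc(v)$, $\cc(v+v')$, and $\cc(v')$ of $N$ are algebraic, by Lemma \ref{lemma-divisible-by-4}. The case of odd $D$ is Lemma \ref{lemma-odd}. It remains to prove the second statement for even $D$, hence for even $k$.

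If $k\equiv 2\pmod 4$ and both $n$ and $n'$ are even, then Lemma \ref{lemma-twice-odd} applies. If one of them is odd, say $n$, then replacing $v'$ by $v'+v$ changes $k$ by $2n$. We may thus assume that $4$ divides $k$. Then $2\cc(v,v')$ is an algebraic class in $\HW_0$, by Lemma \ref{lemma-squares}(\ref{item-mixed}).

It suffices to find an algebraic class $\xi_1\in\HW_0$, whose coefficient of $\cc(v')$ in the basis of Proposition \ref{prop-lattice} is odd. Indeed, modulo $4N$, $2\cc(v,v')$, and $\xi_1$, every class in $\HW_0$ is then congruent to a class $x\cc(v)$, such that $4$ divides $xn$. The latter is algebraic by Lemma \ref{lemma-squares}(\ref{item-4N}), if $x$ is even, and by Lemma \ref{lemma-divisible-by-4}, if $x$ is odd.

We have $D\equiv-4nn'\pmod{16}$, and so $nn'\not\equiv 1\pmod 4$, by assumption. One of the following three cases thus holds, possibly after interchanging $v$ and $v'$.

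{\em Case 1: $4$ divides $n'$.} Take $\xi_1:=\cc(v')$ and apply Lemma \ref{lemma-divisible-by-4}.

{\em Case 2: $4$ divides $n+n'$.} Take $\xi_1:=\cc(v+v')$ and apply the same lemma.

{\em Case 3: $n$ is odd and $n'\equiv 2\pmod 4$.} Take $\xi_1:=\theta^2/2=\hh^2/8$. Its coefficient of $\cc(v')$ is $n$, by (\ref{eq-h-square}), and $t(\xi_1)=-D/2$ is divisible by $4$. We show that $\xi_1$ is algebraic. In the normal form (\ref{eq-normal-form}) we have $\theta\equiv f_{34}+e_{12}$ modulo $2$, by (\ref{eq-b-explicit}). The lattice generated by $V$, $e_1/2$, and $f_3/2$ thus defines an isogeny $p:A\rightarrow T_\ell$ of degree $4$, such that $p^*\theta=2c_1(L)$ for a holomorphic line bundle $L$. Then $ch(p_*L)=4\exp(\theta/2)$, and so $c_2(p_*L)=\theta^2+\xi_1$.
\end{proof}

\section{The minimal curve class}
\label{sec-curves}
Twice the minimal curve class of a principally polarized abelian fourfold is algebraic, by the classical use of Abel-Prym curves. We need the variant of that argument for ramified double covers. Given an abelian fourfold $A$, identify $H^6(A,\ZZ)$ with $\wedge^2H_1(A,\ZZ)=H^2(\hat{A},\ZZ)$.

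\begin{lemma}
\label{lemma-prym}
Let $\lambda\in\wedge^2H_1(A,\ZZ)$ be a class, such that one of $\pm\lambda$ is ample on $\hat{A}$. If the reduction of $\lambda$ modulo $2$ has rank at most $2$, then $\lambda$ is algebraic.
\end{lemma}

\begin{proof}
There is a basis of $H_1(A,\ZZ)$ in which $\lambda=\sum_{i=1}^4d_ia_i\wedge b_i$, with $d_2$, $d_3$, and $d_4$ even. The sublattice spanned by the $a_i$, by $d_1b_1$, and by $(d_i/2)b_i$, $i\geq 2$, defines an isogeny $A'\rightarrow A$. The class $\lambda$ is the push-forward of a class of type $(1,2,2,2)$ on $A'$. We may thus assume that $\lambda$ has this type.

Let $\tilde{C}\rightarrow C$ be a double cover of a curve of genus $3$ branched at four points. The theta divisor of the Jacobian $J$ of $\tilde{C}$ restricts to the Prym variety $B\subset J$ as a polarization of type $(1,2,2,2)$. The class of the composition $\tilde{C}\rightarrow J\cong\hat{J}\rightarrow\hat{B}$ in $H_2(\hat{B},\ZZ)=H^2(B,\ZZ)$ is this polarization, up to sign. The general abelian fourfold with a polarization of type $(1,2,2,2)$ is such a Prym variety \cite{BCV,nagaraj-ramanan}. One of $\pm\lambda$ is thus the class of an effective cycle when $(\hat{A},\pm\lambda)$ is general. The same follows for all such pairs, since their moduli space is irreducible and the relative Chow variety of cycles of a given degree is proper.
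\end{proof}

\begin{prop}
\label{prop-curves}
The class $2\mu$ on $T_\ell$ is algebraic. If $Q(P)\subset 4\ZZ$ or $D\equiv 5\pmod 8$, then $\mu$ is algebraic.
\end{prop}

\begin{proof}
The class $\mu$ is proportional to the cube of a polarization, and so one of $\pm\mu$ is ample on the dual fourfold. Lemma \ref{lemma-prym} thus applies to $2\mu$.

We have $H_1(T_\ell,\ZZ)=V$. Considered as an element of $H_2(T_\ell,\ZZ)=\wedge^2V$, the class $\theta$ is primitive and invariant under the pointwise stabilizer of $P$. Hence, it is equal to $\pm\mu$. If $Q(P)\subset4\ZZ$, then $4$ divides $n$, $n'$, and $k$. In the normal form (\ref{eq-normal-form}) we get $\theta\equiv f_{34}$ modulo $2$, by (\ref{eq-b-explicit}), and Lemma \ref{lemma-prym} applies to $\mu$.

Assume that $D\equiv 5\pmod 8$. Then $\theta=\hh$, and (\ref{eq-b-explicit}) yields
\[
\int_{T_\ell}\hh\cup\mu=\pm(\hh,\hh)=\pm4D.
\]
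There is an algebraic class $\zeta\in\HW$ with $t(\zeta)\equiv2\pmod 4$, by Lemma \ref{lemma-odd}. Write $\hh\cup\zeta=m\mu$. Intersecting with $\hh$ we get $-6Dt(\zeta)=\pm4Dm$. Hence, $m=\pm3t(\zeta)/2$ is odd. Both $m\mu$ and $2\mu$ are algebraic, and so $\mu$ is algebraic.
\end{proof}

Theorem \ref{thm-surfaces} and Proposition \ref{prop-curves} together prove Theorem \ref{thm-families}.

\section{Isogenous fourfolds}
\label{sec-isogenous}
Let $(A,K,h)$ be a polarized abelian fourfold of Weil type of discriminant $1$, and let $P$ be a lattice as above with $\QQ[\sqrt{D}]=K$. Hermitian forms over $K$ are classified by their rank, signature, and discriminant (see \cite[Sec. 5]{van-geemen}). Hence, there exists an isometry of Hermitian spaces
\begin{equation}
\label{eq-isometry}
\psi:H_1(A,\QQ)\rightarrow V_\QQ.
\end{equation}
The family over $\Omega_{P^\perp}$ is complete \cite[Prop. 1.7]{markman-kummer}, and so $\psi$ carries the complex structure of $A$ to that of some $T_\ell$. Clearing denominators we get a $K$-linear isogeny $A\rightarrow T_\ell$, which preserves the polarization up to a scalar.

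\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $K=\QQ[\sqrt{-d}]$. Let $P$ be spanned by the classes (\ref{eq-normal-form}) with $n=4$, $n'=4d$, and $k=0$. Then $D=-64d$ and $Q(P)\subset4\ZZ$. The fourfold $A$ is isogenous to some $T_\ell$, $\ell\in\Omega_{P^\perp}$, and Theorem \ref{thm-families}(\ref{item-all}) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-maximal-order}]
Choose $P$ with $D=D_K$. Let $m_u$, $u\in S^+$, be the Clifford multiplication on $V\oplus S^-$, where $S^-:=H^{odd}(X,\ZZ)$ \cite[Sec. 4.3]{markman-kummer}. The action of $K$ on $T_\ell$ is generated by the endomorphism $x:=m_v\circ m_{v'}$ of $V$. The Clifford relations yield $x^2+kx+nn'=0$, and so $\OO_K$ acts on $V$. The integer $\int\theta^4/4!$ divides $D^2$.

Consequently, $H_1(A,\ZZ_p)$ and $V\otimes\ZZ_p$ are self-dual Hermitian lattices over the unramified algebra $\OO_K\otimes\ZZ_p$. The $p$-adic unitary group acts transitively on such lattices (see \cite{jacobowitz} for inert $p$, the split case being clear). The rational unitary group is dense in it, by the Cayley transform. We may thus choose the isometry (\ref{eq-isometry}) so that it identifies the two lattices. We get an isogeny $q:A\rightarrow T_\ell$ of degree prime to $p$.

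The homomorphism $q_*$ preserves integral Weil classes and integral Hodge-Weil classes, and $q^*q_*$ is multiplication by $\deg(q)$. The first statement follows from Theorem \ref{thm-families}(\ref{item-twice}), if $p$ is odd. If $p=2$, then $D$ is odd, and it follows from Parts (\ref{item-weil}) and (\ref{item-all}) of that theorem.

For the second statement take $p=2$. Odd multiples of $h^2/2$ and $h^3/6$ are algebraic, by Theorem \ref{thm-families}(\ref{item-all}) and the isogeny $q$. The class $h^2$ is algebraic, and so is $h^3/3$, by Lemma \ref{lemma-prym}.
\end{proof}

\begin{thebibliography}{EGFS}

\bibitem[BCV]{BCV} F. Bardelli, C. Ciliberto, A. Verra: {\em Curves of minimal genus on a general abelian variety.} Compositio Math. 96 (1995), 115--147.

\bibitem[BGF]{BGF} T. Beckmann, O. de Gaay Fortman: {\em Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties.} Compos. Math. 159 (2023), 1188--1213.

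\bibitem[EGFS]{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder: {\em Matroids and the integral Hodge conjecture for abelian varieties.} arXiv:2507.15704.

\bibitem[FF]{floccari-fu} S. Floccari, L. Fu: {\em The Hodge conjecture for Weil fourfolds with discriminant 1 via singular OG6-varieties.} arXiv:2504.13607.

\bibitem[vG]{van-geemen} B. van Geemen: {\em An introduction to the Hodge conjecture for abelian varieties.} Algebraic cycles and Hodge theory, Lecture Notes in Math. 1594, Springer (1994), 233--252.

\bibitem[vGR]{van-geemen-rapagnetta} B. van Geemen, A. Rapagnetta: {\em Hyperk\"{a}hler sixfolds, abelian fourfolds of Weil type and a Hodge class.} arXiv:2607.18341.

\bibitem[Gr]{grabowski} C. Grabowski: {\em On the integral Hodge conjecture for 3-folds.} Ph.D. thesis, Duke University (2004).

\bibitem[Hu]{huybrechts} D. Huybrechts: {\em Compact hyperk\"{a}hler manifolds: basic results.} Invent. Math. 135 (1999), 63--113; Erratum, Invent. Math. 152 (2003), 209--212.

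\bibitem[Ja]{jacobowitz} R. Jacobowitz: {\em Hermitian forms over local fields.} Amer. J. Math. 84 (1962), 441--465.

\bibitem[Ma1]{markman-kummer} E. Markman: {\em The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians.} J. Eur. Math. Soc. 25 (2023), 231--321; arXiv:1805.11574.

\bibitem[Ma2]{markman-secant} E. Markman: {\em Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds.} arXiv:2502.03415.

\bibitem[Mi]{milne} J. S. Milne: {\em On the Hodge, Tate, and standard conjectures for abelian varieties.} arXiv:2612.32557.

\bibitem[MO]{mongardi-ottem} G. Mongardi, J. C. Ottem: {\em Curve classes on irreducible holomorphic symplectic varieties.} Commun. Contemp. Math. 22 (2020), 1950078.

\bibitem[NR]{nagaraj-ramanan} D. S. Nagaraj, S. Ramanan: {\em Polarisations of type $(1,2,\dots,2)$ on abelian varieties.} Duke Math. J. 80 (1995), 157--194.

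\bibitem[Ni]{nikulin} V. V. Nikulin: {\em Integral symmetric bilinear forms and some of their applications.} Math. USSR Izv. 14 (1980), 103--167.

\bibitem[OG]{ogrady} K. O'Grady: {\em Compact tori associated to hyperk\"{a}hler manifolds of Kummer type.} arXiv:1805.12075.

\bibitem[Sc]{schoen} C. Schoen: {\em Hodge classes on self-products of a variety with an automorphism.} Compositio Math. 65 (1988), 3--32; Addendum, Compositio Math. 114 (1998), 329--336.

\bibitem[We]{weil} A. Weil: {\em Abelian varieties and the Hodge ring.} Collected papers, Vol. III, Springer (1979), 421--429.

\end{thebibliography}

\end{document}
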